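\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{example}{\bf Example}[section]

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\renewcommand{\div}{\mathrm{div}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\Ts}{T_\star}
\newcommand{\ths}{\theta_\star}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1 -- }}
\newcommand{\qed}{\hfill $\square$\medskip}

\title{Global strong solutions for planar adiabatic flows\\ with temperature-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the two-dimensional Navier--Stokes equations for a fluid that is heated by its own dissipation, does not conduct heat, and has a temperature-dependent viscosity. To our knowledge, large-data regularity for this model was known only for one-dimensional flows. We prove that periodic data of any size give a unique global strong solution, provided the viscosity saturates at high temperature and its logarithmic derivative satisfies a Hardy inequality. The viscosity need not be close to a constant. Andrade's law $\mu_\infty e^{E/\theta}$ is covered when the initial temperature exceeds $E/\pi$, and other admissible laws have arbitrarily large contrast. For the remaining saturating laws, we show that a singularity requires particles whose temperature rises by a definite amount in arbitrarily short times.
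\end{abstract}

\section{Introduction}

The flows studied here are incompressible, with density and heat capacity equal to one. If $v$ is the velocity, $p$ the pressure, $\theta>0$ the absolute temperature and $f$ a body force, the balances of momentum and internal energy are
\begin{equation}\label{balance}
\left\{
\begin{aligned}
&\partial_t v+v\cdot\nabla v+\nabla p=\div\boldsymbol\sigma+f,\qquad \div v=0,\\
&\partial_t\theta+v\cdot\nabla\theta+\div\mathsf q=\boldsymbol\sigma:Dv .
\end{aligned}
\right.
\end{equation}
Here $Dv$ is the symmetric part of $\nabla v$, and $\boldsymbol\sigma=2\mu(\theta)Dv$ for a Newtonian fluid. For liquids, the standard description of the viscosity is the Andrade (or Arrhenius) law
\begin{equation}\label{andrade}
\mu(\theta)=\mu_\infty\,e^{E/\theta},\qquad \mu_\infty,\,E>0 .
\end{equation}
When the fluid is deformed faster than heat can diffuse, the heat flux $\mathsf q$ is dropped and the flow is called adiabatic. The temperature then has no smoothing of its own, although it enters the momentum equation at leading order.

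\paragraph{Several neighbouring models.}
With Fourier's law for $\mathsf q$, weak solutions of~\eqref{balance} were constructed by Bul\'\i\v cek, Feireisl and M\'alek~\cite{BFM}. Regularity results are due to Bul\'\i\v cek, Kaplick\'y and M\'alek~\cite{BKM} when convection is neglected, and to Bul\'\i\v cek, M\'alek and Shilkin~\cite{BMS} for a class of planar flows. Wang and Zhang~\cite{WZ} proved global regularity in the plane with conduction but without viscous heating.

If conduction and heating are both removed, the viscosity is simply transported. This is also the situation for a density-dependent viscosity, where Lions~\cite{Lions} built weak solutions and raised the question of their regularity and uniqueness in two dimensions. Desjardins~\cite{Des} obtained additional regularity for a nearly constant viscosity. Global well-posedness was proved by Abidi and Zhang~\cite{AZ} and by Gancedo and Garc\'\i a-Ju\'arez~\cite{GG} for small variations of the viscosity. Liao and Zimmermann~\cite{LZ} allow large variations, under a scaling-invariant smallness condition on the data.

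\paragraph{But adiabatic results in one dimension only.}
The mathematical study of the adiabatic model goes back to Dafermos and Hsiao~\cite{DH}, who treated shear flows between two plates. It was continued by Tzavaras~\cite{Tz}, by Boudourides~\cite{Bou} for flows between cylinders, and by Bertsch, Peletier and Verduyn Lunel~\cite{BPV}. See~\cite{KOT} for the formation of shear bands. In these flows the unknowns depend on one space variable, so convection does not stretch the temperature and the pressure plays no role. We know of no global regularity result for large, genuinely two-dimensional data.

\paragraph{The planar adiabatic model.}
We consider, on the torus $\T^2=\R^2/\mathbb Z^2$,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t v+v\cdot\nabla v-\div\big(2\mu(\theta)Dv\big)+\nabla p=f(t,x,\theta),\qquad \div v=0,\\
&\partial_t\theta+v\cdot\nabla\theta=2\mu(\theta)|Dv|^2,\\
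&v|_{t=0}=v_0,\qquad \theta|_{t=0}=\theta_0 .
\end{aligned}
\right.
\end{equation}
The following is a consequence of Theorem~\ref{th:main} and Example~\ref{ex:andrade}.

\begin{theorem}\label{th:intro}
Let $\mu$ be the law~\eqref{andrade} and let $f$ be smooth and bounded. For all $v_0,\theta_0\in H^2(\T^2)$ with $\div v_0=0$ and $\min\theta_0>E/\pi$, the system~\eqref{sys} has a unique strong solution for all $t\ge0$. It is smooth if the data are smooth.
\end{theorem}

There is no condition on the size of $v_0$, $\nabla\theta_0$ or $f$. In Theorem~\ref{th:intro} the viscosity may vary by any factor below $e^\pi\approx23$. Theorem~\ref{th:main} also covers laws for which this factor is arbitrarily large.

\paragraph{Why does heating help?}
The proof rests on three facts.

First, a particle that is strained becomes hot, and its viscosity approaches $\mu_\infty$. The extra stress $2(\mu-\mu_\infty)Dv$ is therefore bounded in $L^2$ in time along every particle path (Lemma~\ref{lem:stress}).

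Second, under a Hardy inequality, the history of the stress is a monotone function of the history of the strain rate (Lemma~\ref{lem:mono}). Heating is used in a related way in~\cite{BKM}, to absorb the temperature gradient in an $L^2$ estimate for the conducting problem. We combine monotonicity with the higher integrability argument of Meyers~\cite{Mey}, in the form given by Gr\"oger~\cite{Gro}. On any time interval in which particles are only slightly deformed, a $W^{1,q}$ norm $N$ of the solution, with $q>2$, then grows by at most a fixed factor (Lemma~\ref{lem:step}). After $k$ such intervals, $\log N\lesssim k$.

Third, a logarithmic estimate bounds the length of these intervals from below. Pairing a built-in bound on the stress with a logarithmic estimate is a known device for polymeric fluids, see Constantin and Seregin~\cite{CS} and Chupin~\cite{Chu}. There the stress is bounded pointwise. Here the direct analogue would bound $\int|Dv|^2dt$ along paths by $(\log N)^2$. This gives intervals of length $k^{-2}$, whose sum is finite. We instead bound the heating by the entropy production at nearby points (Lemmas~\ref{lem:quad} and~\ref{lem:log}), which yields $\log N\cdot\log\|\theta\|_\infty$. The lengths become $(k\log k)^{-1}$, and their sum diverges.

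\paragraph{Article outline.}
Section~\ref{sec:model} contains the assumptions, the results and their proofs. Section~\ref{sec:laws} examines specific viscosity laws, and Section~\ref{sec:conclusion} lists what remains open. Notations and standard tools are collected in the Appendix.

\section{The adiabatic model}\label{sec:model}

\subsection{Structure of the model and assumptions}

The temperature does not decrease along particle paths, so a bound $\theta_0\ge\ths>0$ is preserved. We fix $\ths$. The force $f$ is assumed smooth, and bounded on $[0,T]\times\T^2\times[\ths,\infty)$ for every $T$. The function $\mu$ is smooth on $[\ths,\infty)$ and satisfies
\begin{equation}\label{A1}\tag{A1}
\inf\mu>0,\qquad \sup_{\theta\ge\ths}\theta^2|\mu'(\theta)|<\infty .
\end{equation}
Thus $\mu$ is bounded, has a limit $\mu_\infty>0$ at infinity, and $|\mu(\theta)-\mu_\infty|\lesssim1/\theta$.

For $\ths\le\theta_1\le\theta_2\le\infty$, let $\kappa(\theta_1,\theta_2)$ be the best constant in the Hardy inequality
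\begin{equation}\label{hardy}
\int_{\theta_1}^{\theta_2}\Big(\frac{\mu'}{\mu}\Big)^2y^2\,d\theta\le\kappa\int_{\theta_1}^{\theta_2}(y')^2\,d\theta,\qquad y'\in L^2(\theta_1,\theta_2),\quad y(\theta_1)=0 .
\end{equation}
Extending $y$ by constants shows that $\kappa$ can only increase when the interval is enlarged. Our second assumption is
\begin{equation}\label{A2}\tag{A2}
\kappa(\ths,\infty)<1 .
\end{equation}

\subsection{Mathematical results for the adiabatic model}

A \emph{strong solution} on $[0,T)$ is a solution of~\eqref{sys} with $\theta\ge\ths$ and
\[
v\in C([0,T);H^2)\cap L^2_{\rm loc}([0,T);H^3),\qquad \theta\in C([0,T);H^2).
\]
The pressure is normalized to have zero mean. Assumption~\eqref{A1} is in force throughout this section.

\begin{proposition}[uniqueness and stability]\label{pr:uniq}
Let $(v_1,\theta_1)$ and $(v_2,\theta_2)$ be strong solutions on $[0,T)$ and let $T'<T$. There is a constant $C$, depending on their norms on $[0,T']$, such that for $t\le T'$
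\[
\|(v_1-v_2,\theta_1-\theta_2)(t)\|_2\le C\,\|(v_1-v_2,\theta_1-\theta_2)(0)\|_2 .
\]
\end{proposition}

\begin{proposition}[local existence]\label{pr:loc}
Let $v_0,\theta_0\in H^2$ with $\div v_0=0$ and $\theta_0\ge\ths$. There is a strong solution on a maximal interval $[0,\Ts)$. If the data belong to $H^n$ for an integer $n\ge2$, then $(v,\theta)\in C([0,\Ts);H^n)$. If $\Ts<\infty$, then for every $q\in(2,\infty)$
\begin{equation}\label{crit}
\sup_{t<\Ts}\|\theta(t)\|_{W^{1,q}}+\int_0^{\Ts}\|v\|_{H^2}^2\,dt=\infty .
\end{equation}
\end{proposition}

For a particle path $\gamma$, write $\theta_\gamma(t)=\theta(t,\gamma(t))$. This function is nondecreasing, so it has a limit $\theta_\gamma(\Ts)\in[\ths,\infty]$.

\begin{proposition}[continuation]\label{pr:cont}
If $\Ts<\infty$, then for every $\bar t\in[0,\Ts)$
\[
\sup_\gamma\ \kappa\big(\theta_\gamma(\bar t),\theta_\gamma(\Ts)\big)\ge1 .
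\]
\end{proposition}

\begin{theorem}[global existence]\label{th:main}
Assume~\eqref{A1} and~\eqref{A2}. For all $v_0,\theta_0\in H^2(\T^2)$ with $\div v_0=0$ and $\theta_0\ge\ths$, the system~\eqref{sys} has a unique strong solution on $[0,\infty)$. It is smooth if $v_0$ and $\theta_0$ are smooth.
\end{theorem}

\begin{remark}
The data enter~\eqref{A2} only through the lower bound $\ths$. The condition is unchanged when $\mu$ is multiplied by a constant, so it places no restriction on the Reynolds number.
\end{remark}

\subsection{Proofs of the results}

\subsubsection{Link between the Eulerian and a corotating Lagrangian formulation}

Our estimates will control the deformation of the particles but not their rotation. We therefore remove the rotation by a change of unknowns.

Identify $\R^2$ with $\mathbb C$, and set $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. Let $\omega$ be the vorticity and $s=\db v=(Dv)_{11}+i(Dv)_{12}$. Then $\partial v=\frac i2\omega$, $|Dv|^2=2|s|^2$ and $\div(2\mu Dv)=4\partial(\mu s)$. With $d_t=\partial_t+v\cdot\nabla$, a strong solution satisfies
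\begin{equation}\label{euler}
\partial s=\tfrac i2\,\db\omega,\qquad d_t\omega=8\,\Im\partial^2(\mu s)+2\,\Im\partial f,\qquad d_t\theta=4\mu|s|^2 .
\end{equation}
Fix a time $t_0$ and let $X(t,a)$ be the flow of $v$ with $X(t_0,a)=a$. It preserves area. Define
\[
\Omega=\omega\circ X,\quad \Theta=\theta\circ X,\quad \varphi=\tfrac12\int_{t_0}^t\Omega\,dt',\quad S=e^{-2i\varphi}\,s\circ X,\quad \Sigma=\mu(\Theta)S .
\]
With derivatives now taken in $a$, let $A=e^{-i\varphi}\partial X$, $B=e^{-i\varphi}\db X$ and
\[
\mathcal Dg=(\bar A\partial-\bar B\db)g+2ig\,(\bar A\partial-\bar B\db)\varphi .
\]

\begin{lemma}\label{lem:lag}
We have $|A-1|+|B|\le\exp\big|\int_{t_0}^t|S|\,dt'\big|-1$, and
\begin{equation}\label{lag}
\left\{
\begin{aligned}
&\mathcal DS=\tfrac i2(A\db-B\partial)\Omega,\\
&\partial_t\Omega=8\,\Im\big[\partial(\bar A\,\mathcal D\Sigma)-\db(\bar B\,\mathcal D\Sigma)\big]+\div F,\\
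&\partial_t\Theta=4\mu(\Theta)|S|^2,
\end{aligned}
\right.
\end{equation}
where $|F|\lesssim(|A|+|B|)\sup|f|$. The Jacobian matrix of $X(t,\cdot)$ and its inverse both have operator norm $|A|+|B|$.
\end{lemma}

\proofof{Lemma~\ref{lem:lag}}
Since $v\in L^2_{\rm loc}(H^3)$, the flow is $C^1$ in $a$ and locally in $W^{2,m}$ for every finite $m$. This justifies the computations below.

Let $\alpha=\partial X$ and $\beta=\db X$, so that $|\alpha|^2-|\beta|^2=1$. The statement on the Jacobian follows. The chain rule gives
\[
\partial_t\alpha=\tfrac i2\Omega\alpha+(s\circ X)\bar\beta,\qquad \partial_t\beta=\tfrac i2\Omega\beta+(s\circ X)\bar\alpha .
\]
Hence $\partial_tA=S\bar B$ and $\partial_tB=S\bar A$, with $(A,B)=(1,0)$ at $t_0$. Gronwall's lemma gives the first bound.

For any function $g$, with $\tilde g=g\circ X$,
\[
(\partial g)\circ X=\bar\alpha\,\partial\tilde g-\bar\beta\,\db\tilde g=\partial(\bar\alpha\tilde g)-\db(\bar\beta\tilde g),\qquad (\db g)\circ X=\alpha\,\db\tilde g-\beta\,\partial\tilde g,
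\]
because $\partial\bar\alpha=\db\bar\beta$. It follows that
\[
(\partial s)\circ X=e^{i\varphi}\mathcal DS,\quad (\partial(\mu s))\circ X=e^{i\varphi}\mathcal D\Sigma,\quad (\db\omega)\circ X=e^{i\varphi}(A\db-B\partial)\Omega .
\]
Apply the divergence form of the chain rule to $g=\partial(\mu s)$ and to $g=f$. Then~\eqref{euler} becomes~\eqref{lag}.
\qed

\subsubsection{Proof of the uniqueness and stability result}

Let $u=v_1-v_2$, $\vartheta=\theta_1-\theta_2$ and $L=1+\|\nabla v_1\|_\infty+\|\nabla v_2\|_\infty+\|\nabla\theta_2\|_4$. The function $L$ belongs to $L^2(0,T')$. Test the equations for $u$ and $\vartheta$ with $u$ and $\vartheta$. Since $\mu$ and $f$ are Lipschitz in $\theta$ on bounded sets, we get, for some $c>0$,
\begin{align*}
\tfrac d{dt}\|u\|_2^2+c\|\nabla u\|_2^2&\lesssim L\|u\|_2^2+L\|\vartheta\|_2\|u\|_{H^1},\\
\tfrac d{dt}\|\vartheta\|_2^2&\lesssim L\|u\|_4\|\vartheta\|_2+L^2\|\vartheta\|_2^2+L\|\nabla u\|_2\|\vartheta\|_2 .
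\end{align*}
The embedding $H^1\subset L^4$ and Young's inequality give
\[
\tfrac d{dt}\big(\|u\|_2^2+\|\vartheta\|_2^2\big)\lesssim L^2\big(\|u\|_2^2+\|\vartheta\|_2^2\big).
\]
Proposition~\ref{pr:uniq} follows from Gronwall's lemma.
\qed

\subsubsection{Proof of the local existence result}

Extend $\mu$ and $f$ smoothly to all real $\theta$, keeping $\inf\mu>0$. Let $n\ge2$, $2<q<\infty$, $\frac1q+\frac1{q^*}=\frac12$, and $y_n=e+\|v\|_{H^n}^2+\|\theta\|_{H^n}^2$. For $|\alpha|\le n$, the usual product, composition and commutator estimates give
\begin{align*}
\|[\partial^\alpha,\mu(\theta)]Dv\|_2+\|[\partial^\alpha,v\cdot\nabla]\theta\|_2&\lesssim\|\nabla v\|_\infty\|\theta\|_{H^n}+\|\nabla\theta\|_q\|v\|_{W^{n,q^*}},\\
\|[\partial^\alpha,v\cdot\nabla]v\|_2+\|f(t,\cdot,\theta)\|_{H^n}&\lesssim(1+\|\nabla v\|_\infty)\,y_n^{1/2},\\
\big\|\mu(\theta)|Dv|^2\big\|_{H^n}&\lesssim\|\nabla v\|_\infty^2\,y_n^{1/2}+\|\nabla v\|_\infty\|v\|_{H^{n+1}} .
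\end{align*}
The constants depend on $\|\theta\|_\infty$ and on an upper bound for $t$. We also have $\|v\|_{W^{n,q^*}}\lesssim\|v\|_{H^n}^{1-2/q}\|v\|_{H^{n+1}}^{2/q}$. The $H^n$ energy estimate and Young's inequality then yield
\begin{equation}\label{Hn}
y_n'+c\|v\|_{H^{n+1}}^2\lesssim\big(1+\|\nabla v\|_\infty^2+\|\nabla\theta\|_q^{2q/(q-2)}\big)\,y_n .
\end{equation}

Take $n=2$. Since $\|\nabla v\|_\infty^2\lesssim\|v\|_{H^1}\|v\|_{H^3}$ and $H^2\subset W^{1,q}$, the quantity $y_2'+\frac c2\|v\|_{H^3}^2$ is bounded by a continuous function of $y_2$. The Fourier--Galerkin approximations satisfy the same inequalities. By compactness they converge, along a subsequence, to a solution on an interval whose length depends only on $y_2(0)$. On this interval~\eqref{Hn} is linear in $y_n$, with an integrable coefficient, so $H^n$ regularity propagates.

Continuity in time with values in $H^n$ follows for $v$ from $v\in L^2(H^{n+1})$ and $\partial_tv\in L^2(H^{n-1})$. For $\theta$ it follows from the transport equation, whose source is in $L^1(H^n)$, see~\cite[Chapter~3]{BCD}. The bound $\theta\ge\ths$ holds along characteristics. Uniqueness gives a maximal solution.

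Suppose now that $\Ts<\infty$ and that the left side of~\eqref{crit} is finite. Put $g=1+\|v\|_{H^2}^2$, which is integrable and at most $y_2$, and $\mathcal E=\|v\|_{H^3}^2$. The Brezis--Gallouet inequality~\cite{BG} gives $\|\nabla v\|_\infty^2\lesssim g\log(e+\mathcal E)$. For $M\ge1$ and $\eps>0$,
\[
M\log(e+\mathcal E)\le M\log(e+M)+M\log(1+\mathcal E/M)\le\eps\mathcal E+C_\eps M\log(e+M).
\]
With $M=gy_2\le y_2^2$, inequality~\eqref{Hn} becomes $y_2'\lesssim g\,y_2\log y_2$. So $y_2$ is bounded on $[0,\Ts)$ and the solution extends beyond $\Ts$, a contradiction. This proves Proposition~\ref{pr:loc}.
\qed

\subsubsection{Proof of the continuation result}

We argue by contradiction. After a translation of time, we may assume that $\bar t=0$, that $\Ts<\infty$, and that
\begin{equation}\label{kbar}
\bar\kappa:=\sup_\gamma\kappa\big(\theta_\gamma(0),\theta_\gamma(\Ts)\big)<1 .
\end{equation}
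From now on, constants may depend on the solution, on $\Ts$ and on $\bar\kappa$. They do not depend on the subintervals of $[0,\Ts)$, the points or the radii under consideration.

Lemmas~\ref{lem:stress} to~\ref{lem:log} give the logarithmic estimate and do not use~\eqref{kbar}. Lemmas~\ref{lem:mono} to~\ref{lem:step} control the growth of the solution over one short interval. Set
\[
\tau=2(\mu(\theta)-\mu_\infty)Dv,\qquad h=\frac{|Dv|^2}{\theta},\qquad \Lambda(t)=1+\log\frac{\|\theta(t)\|_\infty}{\ths}.
\]

\begin{lemma}\label{lem:stress}
We have $|\tau|^2+|\tau||Dv|\lesssim h$. Along every particle path,
\[
\int_0^{\Ts}|\tau|^2\,dt\lesssim1,\qquad \int_0^th\,dt'\lesssim\Lambda(t)\quad(t<\Ts).
\]
\end{lemma}

\proofof{Lemma~\ref{lem:stress}}
By~\eqref{A1}, $|\tau|\lesssim|Dv|/\theta$, which gives the first claim. For the others, integrate $d_t(-1/\theta)=2\mu|Dv|^2/\theta^2$ and $d_t\log\theta=2\mu h$ along the path.
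\qed

For a symmetric tensor field $F$ and $\nu>0$, define
\[
\mathcal S_\nu F(t)=\int_{-\infty}^te^{\nu(t-t')\Delta}\,\mathbb P\,\div F(t')\,dt',\qquad \mathcal TF=D\,\mathcal S_{\mu_\infty}F .
\]
Functions are regarded as periodic on $\R^2$ and are extended by zero outside $(0,\Ts)$. For $z=(t,x)$, let $Q(z,r)=(t-r^2,t+r^2)\times B(x,r)$.

\begin{lemma}\label{lem:conv}
\begin{enumerate}
\item[(i)] Every particle path satisfies $|\gamma(t)-\gamma(t')|\le C_1|t-t'|^{1/2}$.
\item[(ii)] If $G\ge0$ has integral at most $M$ along every path, then $\int_{Q(z,r)}G\lesssim Mr^2$ for all $z$ and $r>0$.
\item[(iii)] The remainder $Y=Dv-\mathcal T\tau$ belongs to $L^2(0,\Ts;L^\infty)$.
\end{enumerate}
\end{lemma}

\proofof{Lemma~\ref{lem:conv}}
For every $\nu>0$,
\begin{equation}\label{duhamel}
v=v^\nu+\mathcal S_\nu\big[2(\mu-\nu)Dv-v\otimes v\big],
\end{equation}
where $v^\nu$ solves the Stokes system with viscosity $\nu$, datum $v_0$ and the bounded force $f(t,x,\theta(t,x))$. On $(0,\Ts)$ we have $v^\nu\in L^\infty(W^{1,4})$ and $\nabla v^\nu\in L^2(L^\infty)$.

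\emph{Step 1: higher integrability.} The energy identity gives $v\in L^\infty(L^2)\cap L^2(H^1)$, and then $\partial_tv\in L^2(H^{-1})$, on the whole interval $(0,\Ts)$. Hence $v$ extends to an element of $C([0,\Ts];L^2)$. For any $\eps>0$, mollification in space therefore gives $v=v^\flat+v^\sharp$, where $v^\flat$ is bounded, $v^\sharp$ has zero mean, $\sup_t\|v^\sharp\|_2\le\eps$, and $\|\nabla v^\sharp\|_m\le2\|\nabla v\|_m$ for all $m$.

Take $\nu=\sup\mu$. The operator $F\mapsto2\nu D\mathcal S_\nu F$ has norm at most $1$ on $L^2_{t,x}$, by the energy estimate, and is bounded on $L^4_{t,x}$. By interpolation, its norm on $L^{p_0}_{t,x}$ tends to $1$ as $p_0\downarrow2$. Since $|\mu-\nu|\le\nu-\inf\mu$, we can fix $p_0\in(2,4)$ such that the term $2(\mu-\nu)Dv$ in~\eqref{duhamel} is absorbed. With Korn's inequality, and with norms taken on $(0,t)\times\T^2$ for $t<\Ts$,
\[
\|\nabla v\|_{L^{p_0}}\lesssim1+\|v\otimes v\|_{L^{p_0}}\lesssim C_\eps+\eps\|\nabla v\|_{L^{p_0}} .
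\]
The last step uses the Gagliardo--Nirenberg inequality $\|v^\sharp\|_{2p_0}^2\lesssim\|v^\sharp\|_2\|\nabla v^\sharp\|_{p_0}$ at each time. Choosing $\eps$ small, we get
\[
v\in L^{p_0}(0,\Ts;W^{1,p_0})\subset L^{p_0}(0,\Ts;L^\infty).
\]
This implies (i). By (i), the particles that visit $Q((t,x),r)$ all lie, at one common time, in a ball $B(x,Cr)$. The flow preserves area, so (ii) follows.

\emph{Step 2: $v\in L^\infty(0,\Ts;L^m)$ for every finite $m>p_0$.} Now take $\nu=\mu_\infty$. The kernel of $\mathcal S_\nu$ is $O((|x|+\sqrt t)^{-3})$, so
\[
|\mathcal S_\nu\tau|\lesssim1+\sum_{r=2^{-j},\ j\ge0}w_r,\qquad w_r(z)=r^{-3}\int_{Q(z,r)}|\tau| .
\]
By (ii) with $G=|\tau|^2$ and Lemma~\ref{lem:stress}, $\|w_r(t)\|_\infty\lesssim1$. Since $\tau\in L^{p_0}_{t,x}$, H\"older's inequality in time gives $\|w_r(t)\|_{p_0}\lesssim r^{1-2/p_0}$. By interpolation the series converges in $L^m$, uniformly in $t$. Then~\eqref{duhamel} gives
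\[
\|v(t)\|_m\lesssim1+\int_0^t(t-t')^{-1/2}\|v\|_\infty\|v\|_m\,dt'\lesssim1+\Big(\int_0^t\|v\|_\infty^{p_0}\|v\|_m^{p_0}\,dt'\Big)^{1/p_0},
\]
because $p_0>2$. Gronwall's lemma concludes the step.

\emph{Step 3: proof of (iii).} For $m$ large and $\chi>0$ small, $\|v\|_{C^\chi}^2\lesssim\|v\|_m\|v\|_{W^{1,p_0}}$. Hence $v\otimes v\in L^2(0,\Ts;C^\chi)$. Since
\[
\|\nabla^2e^{\nu t\Delta}\mathbb Pg\|_\infty\lesssim t^{-1+\chi/2}\|g\|_{C^\chi},
\]
Young's inequality in time gives $\mathcal T(v\otimes v)\in L^2(0,\Ts;L^\infty)$. Finally $Y=Dv^\nu-\mathcal T(v\otimes v)$.
\qed

The next lemma is a quadratic inequality of Cotlar type. What matters is that its right side contains the product $|Z||F|$ evaluated at a single point.

\begin{lemma}\label{lem:quad}
Let $F\in L^2(\R\times\T^2)$ have bounded support in time, and let $Z=\mathcal TF$. Fix $z\in\R\times\R^2$ and write $Q_j=Q(z,2^{-j})$ for $j\in\mathbb Z$. For every $J\ge0$,
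\[
\fint_{Q_J}|Z|^2\lesssim\|F\|_{L^2(\R\times\T^2)}^2+\sum_{j=0}^J\fint_{Q_j}\big(|Z||F|+|F|^2\big).
\]
\end{lemma}

\proofof{Lemma~\ref{lem:quad}}
The operator $\mathcal T$ is bounded on $L^2(\R\times\R^2)$. Away from the origin it has a kernel $K$ that vanishes for $t<0$ and satisfies, for $t>0$,
\[
|\partial_t^l\nabla^mK(t,x)|\lesssim(|x|+\sqrt t)^{-4-m-2l} .
\]
Define
\[
m_j=\Big(\fint_{Q_j}|F|^2\Big)^{1/2},\qquad n_j=\sum_{l\le j}2^{l-j}m_l,\qquad c_j=\int_{Q_j^c}K(z-z')F(z')\,dz' .
\]
By periodicity, $m_j\lesssim2^j\|F\|_{L^2}$ for $j\le0$. Therefore
\begin{equation}\label{cj}
\begin{gathered}
|c_0|\lesssim\|F\|_{L^2},\qquad |c_{j+1}-c_j|\lesssim\fint_{Q_j}|F|\le m_j,\\
\sum_{j=0}^Jn_j^2\lesssim\|F\|_{L^2}^2+\sum_{j=0}^Jm_j^2 .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{osc}
\fint_{Q_j}|Z-c_j|^2\lesssim n_j^2 .
\end{equation}
For $z''\in Q_j$,
\[
Z(z'')-c_{j-1}=\mathcal T(F\mathbf 1_{Q_{j-1}})(z'')+\sum_{l\le j-2}\int_{Q_l\setminus Q_{l+1}}\big(K(z''-z')-K(z-z')\big)F(z')\,dz' .
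\]
The first term has quadratic mean $O(m_{j-1})$ on $Q_j$. In the sum, put $r=2^{-j}$ and $R=2^{-l}$. If the time of $z'$ is not between those of $z$ and $z''$, the difference of the kernels is $O(rR^{-5})$. The remaining points $z'$ lie in a set of measure $O(r^2R^2)$, on which the difference is $O(R^{-4})$. By the Cauchy--Schwarz inequality, the $l$-th integral is $O(2^{l-j}m_l)$. Together with $|c_j-c_{j-1}|\lesssim m_{j-1}$, this proves~\eqref{osc}.

Using~\eqref{cj}, the inequality $|c_j|\le|Z|+|Z-c_j|$ and~\eqref{osc}, we find
\[
|c_{j+1}|^2-|c_j|^2\lesssim\fint_{Q_j}|c_j||F|+m_j^2\lesssim\fint_{Q_j}|Z||F|+n_jm_j+m_j^2 .
\]
Sum over $0\le j<J$, then use~\eqref{osc} with $j=J$ and the last bound in~\eqref{cj}.
\qed

For an interval $I=(t_0,t_1)$ with $0\le t_0<t_1<\Ts$, and with $X(t_0,a)=a$, set
\[
R_I(a)=\Big(\int_I|s(t,X(t,a))|^2\,dt\Big)^{1/2}.
\]
This is a continuous function of $a$.

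\begin{lemma}\label{lem:log}
Let $|I|\le\delta\le1$. Assume that, along every path, the integral of $|s|$ over $(t_0-\delta,t_1)\cap(0,\infty)$ is at most $1$. Then for every $a$ and every $\eps=2^{-J}\le\sqrt\delta$,
\[
\fint_{B(a,\eps/8)}R_I^2\lesssim(J+1)\,\Lambda(t_1).
\]
\end{lemma}

\proofof{Lemma~\ref{lem:log}}
By Lemma~\ref{lem:lag}, $X(t,\cdot)$ and its inverse are $e$-Lipschitz for $t$ in the stated time window. Let
\[
F=\tau\mathbf 1_{(0,t_1)},\qquad Z=\mathcal TF,\qquad G=\big(h+\|Y(t)\|_\infty^2\big)\mathbf 1_{(0,t_1)} .
\]
For $0<t<t_1$ we have $Z=Dv-Y$, since $\mathcal T$ is causal. Lemmas~\ref{lem:stress} and~\ref{lem:conv} show that $|Z||F|+|F|^2\lesssim G$, and that the integral of $G$ along every path is $O(\Lambda(t_1))$.

Let $\gamma(t)=X(\min(t,t_1),a)$ and $I^+=(t_0,t_1+\delta)$. We apply Lemma~\ref{lem:quad} at $z_t=(t,\gamma(t))$ and integrate over $I^+$:
\begin{equation}\label{sum}
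\int_{I^+}\fint_{Q(z_t,\eps)}|Z|^2\,dt\lesssim1+\sum_{j=0}^J\int_{I^+}\fint_{Q(z_t,2^{-j})}G\,dt .
\end{equation}

Each term of the sum is $O(\Lambda(t_1))$. To see this, put $r=2^{-j}$. If $r^2\ge\delta$, Lemma~\ref{lem:conv}(ii) bounds the average by $Cr^{-2}\Lambda(t_1)$, and $|I^+|\le2\delta$. If $r^2<\delta$, Lemma~\ref{lem:conv}(i) and Fubini's theorem bound the term by
\[
Cr^{-2}\int_{\max(t_0-\delta,0)}^{t_1}\int_{B(\gamma(t'),Cr)}G(t',x)\,dx\,dt' .
\]
Every point of $B(\gamma(t'),Cr)$ has the form $X(t',b)$ with $|b-a|\le eCr$. Changing variables to $b$ gives $O(\Lambda(t_1))$ again.

It remains to bound the left side of~\eqref{sum} from below. Let $b\in B(a,\eps/8)$, $t'\in I$ and $t'<t<t'+c\eps^2$, where $c\le1$ and $C_1\sqrt c\le\frac12$. Then $t\in I^+$ and $(t',X(t',b))\in Q(z_t,\eps)$. By Fubini's theorem, the left side of~\eqref{sum} is at least a constant times
\[
\fint_{B(a,\eps/8)}\int_I|Z(t',X(t',b))|^2\,dt'\,db .
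\]
Since $2|s|^2=|Z+Y|^2$ on $I$ and $Y\in L^2(L^\infty)$, the lemma follows.
\qed

We turn to the growth over one interval $I=(t_0,t_1)$, using the unknowns of Lemma~\ref{lem:lag}. We write $\|g\|_I$ for the norm of $g(\cdot,a)$ in $L^2(I)$, which is a function of $a$. We write $\|g\|_{q,I}$ for the $L^q(\T^2)$ norm of this function. Let $\ell(a)=|\nabla\sqrt\theta\,(t_0,a)|$.

\begin{lemma}\label{lem:mono}
There are constants $\nu>0$ and $\lambda<1$, independent of $I$, such that for almost every $a$
\begin{align}
\|\nabla\Sigma\|_I+|\nabla\sqrt\Theta\,(t_1)|&\lesssim\|\nabla S\|_I+\ell,\label{mono1}\\
\|\nabla(\Sigma-\nu S)\|_I&\le\lambda\nu\|\nabla S\|_I+C\ell .\label{mono2}
\end{align}
\end{lemma}

\proofof{Lemma~\ref{lem:mono}}
Fix $a$ and $l\in\{1,2\}$. Let $U=\partial_lS$, $g=\partial_l\Theta$ and $w=\partial_t\Theta=4\mu|S|^2$. Write $U=(U_1+iU_2)n$ with $U_1,U_2$ real, where $n=S/|S|$, and $n=1$ where $S=0$. Define
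\[
\psi=\frac{\mu'}{\mu}(\Theta)\sqrt w\;g,\qquad \zeta=\psi+4\sqrt\mu\,U_1 .
\]
Differentiating the last equation of~\eqref{lag} and the relation $\Sigma=\mu(\Theta)S$ gives
\[
\partial_tg=\sqrt w\,\zeta,\qquad \partial_l\Sigma=\Big(\frac{\sqrt\mu}{4}(\zeta+\psi)+i\mu U_2\Big)n .
\]
In particular,
\begin{equation}\label{identity}
\Re\big(\bar U\,\partial_l\Sigma\big)=\frac{\zeta^2-\psi^2}{16}+\mu U_2^2 .
\end{equation}
For $t<t'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gdiff}
|g(t')-g(t)|^2\le\big(\Theta(t')-\Theta(t)\big)\int_t^{t'}\zeta^2 .
\end{equation}
Hence $g(t)=g(t_0)+y(\Theta(t))$ for a function $y$ on $[\Theta(t_0),\Theta(t_1)]$, with $y(\Theta(t_0))=0$ and $\int(y')^2\,d\theta\le\|\zeta\|_I^2$. Using the temperature as the variable of integration,
\[
\|\psi\|_I^2=\int_{\Theta(t_0)}^{\Theta(t_1)}\Big(\frac{\mu'}{\mu}\Big)^2\big(g(t_0)+y\big)^2\,d\theta .
\]
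By~\eqref{A1}, $\int_{\Theta(t_0)}^\infty(\mu'/\mu)^2\,d\theta\lesssim1/\Theta(t_0)$. Together with~\eqref{kbar}, this yields
\begin{equation}\label{psi}
\|\psi\|_I\le\sqrt{\bar\kappa}\,\|\zeta\|_I+C\ell .
\end{equation}
Since $\zeta-\psi=4\sqrt\mu\,U_1$ and $\bar\kappa<1$, we deduce that $\|\zeta\|_I+\|\psi\|_I\lesssim\|U\|_I+\ell$. This bounds $\partial_l\Sigma$. By~\eqref{gdiff}, it also bounds
\[
\frac{|g(t_1)|}{\sqrt{\Theta(t_1)}}\le\frac{|g(t_0)|}{\sqrt{\Theta(t_0)}}+\|\zeta\|_I .
\]
So~\eqref{mono1} holds.

Next,~\eqref{psi} gives $\|\zeta\|_I^2-\|\psi\|_I^2\ge c\|\zeta\|_I^2-C\ell^2$ and $\|U_1\|_I\lesssim\|\zeta\|_I+\ell$. With~\eqref{identity}, we find constants $0<c_1<C_2$ such that
\[
\int_I\Re(\bar U\,\partial_l\Sigma)\,dt\ge c_1\|U\|_I^2-C\ell^2,\qquad \|\partial_l\Sigma\|_I^2\le C_2^2\|U\|_I^2+C\ell^2 .
\]
Take $\nu=C_2^2/c_1$ and expand $\|\partial_l\Sigma-\nu U\|_I^2$. Summing over $l$ gives~\eqref{mono2} with $\lambda^2=1-c_1^2/C_2^2$.
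\qed

\begin{lemma}\label{lem:linear}
Let $\nu>0$ and $2\le q\le4$. The following hold on $I\times\T^2$, with constants independent of $I$.
\begin{enumerate}
\item[(i)] If $\partial_tW-\nu\Delta W=\div F$, then $\|W(t_1)\|_q+\|\nabla W\|_{q,I}\lesssim\|W(t_0)\|_q+\|F\|_{q,I}$.
\item[(ii)] $\|\nabla g\|_{q,I}\lesssim\|\partial g\|_{q,I}$ for complex-valued $g$.
\item[(iii)] Let $\partial_tW-\nu\Delta W=8\,\Im\partial^2\Pi$ with $W(t_0)=0$, and let $g$ be the solution of $\partial g=\frac i2\db W$ with zero mean. Then $\nu\|\nabla g\|_{q,I}\le M_q\|\nabla\Pi\|_{q,I}$, where $M_q\to1$ as $q\to2$.
\end{enumerate}
\end{lemma}

\proofof{Lemma~\ref{lem:linear}}
Extend the sources by zero outside $I$. The maps involved are then Fourier multipliers in space, acting on functions with values in a Hilbert space.

The map $F\mapsto\nabla W$ has symbol $-\xi\otimes\xi/(i\xi_0+\nu|\xi|^2)$, where $\xi_0$ is the time frequency. The map $W(t_0)\mapsto\nabla W$ has symbol $i\xi e^{-\nu(t-t_0)|\xi|^2}\in L^2(t_0,\infty)$. Up to sign and time reversal, the map $F\mapsto W(t_1)$ is its adjoint. The map in (ii) has a smooth symbol, homogeneous of degree zero. All these symbols satisfy Mikhlin's condition, and the heat semigroup is a contraction on $L^q$. This proves (i) and (ii).

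In the same way, the real-linear map $\Pi\mapsto\nu g$ is bounded for $q=4$. For $q=2$ its norm is at most $1$, because
\[
2\nu\|g\|_{2,I}=\nu\|W\|_{2,I}\le\|8\Delta^{-1}\partial^2\Pi\|_{2,I}\le2\|\Pi\|_{2,I} .
\]
This map commutes with spatial derivatives. Apply it to the pair $(\partial_1\Pi,\partial_2\Pi)$ and use the Riesz--Thorin theorem to obtain (iii).
\qed

Take $\nu$ and $\lambda$ from Lemma~\ref{lem:mono}. Fix $q\in(2,4]$ such that $M_q\lambda<1$, and define
\[
N(t)=1+\|\omega(t)\|_q+\|\nabla\sqrt\theta\,(t)\|_q .
\]

\begin{lemma}\label{lem:step}
There are $\eta\in(0,\frac12]$ and $C_0\ge2$ with the following property. If $|I|\le1$ and $|I|\sup_aR_I(a)^2\le\eta^2$, then
\[
N(t_1)+\|\nabla R_I\|_q+\|\nabla\omega\|_{L^2(I\times\T^2)}\le C_0N(t_0).
\]
\end{lemma}

\proofof{Lemma~\ref{lem:step}}
Note that $R_I=\|S\|_I$, so $\int_I|S|\,dt\le\eta$. Lemma~\ref{lem:lag} gives $|A-1|+|B|\le2\eta$. We also have $\sup_I|\nabla\varphi|\le|I|^{1/2}\|\nabla\Omega\|_I$. For $g=S$ or $g=\Sigma$, we have $|I|^{1/2}\|g\|_I\lesssim\eta$, and therefore
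\[
\|(\mathcal D-\partial)g\|_I\lesssim\eta\big(\|\nabla g\|_I+\|\nabla\Omega\|_I\big).
\]
The first two equations of~\eqref{lag} thus take the form
\begin{equation}\label{pert}
\partial S=\tfrac i2\db\Omega+F_1,\qquad \partial_t\Omega=8\,\Im\partial^2\Sigma+\div F_2,
\end{equation}
where
\[
\|F_1\|_I\lesssim\eta\big(\|\nabla S\|_I+\|\nabla\Omega\|_I\big),\qquad \|F_2\|_I\lesssim\eta\big(\|\nabla\Sigma\|_I+\|\nabla\Omega\|_I\big)+1 .
\]
Since $\Omega$ is real, $|\nabla\Omega|=2|\db\Omega|$. For small $\eta$, the first equation of~\eqref{pert} therefore gives $\|\nabla\Omega\|_I\lesssim\|\nabla S\|_I$. With~\eqref{mono1},
\begin{equation}\label{err}
\|F_1\|_I+\|F_2\|_I\lesssim\eta\|\nabla S\|_I+\ell+1 .
\end{equation}
Put $\Pi=\Sigma-\nu S$. Inserting the first equation of~\eqref{pert} into the second, we get
\begin{equation}\label{heat}
\partial_t\Omega-\nu\Delta\Omega=8\,\Im\partial^2\Pi+\div F_3,\qquad |F_3|\lesssim|F_1|+|F_2| .
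\end{equation}
Let $W$ and $g$ be associated with $\Pi$ as in Lemma~\ref{lem:linear}(iii). Then $\Omega-W$ solves the heat equation with source $\div F_3$ and datum $\omega(t_0)$, and
\[
\partial(S-g)=\tfrac i2\db(\Omega-W)+F_1 .
\]
Lemma~\ref{lem:linear}, together with~\eqref{mono2} and~\eqref{err}, gives
\begin{align*}
\nu\|\nabla S\|_{q,I}&\le M_q\|\nabla\Pi\|_{q,I}+C\big(\|\omega(t_0)\|_q+\|F_1\|_{q,I}+\|F_3\|_{q,I}\big)\\
&\le(M_q\lambda+C\eta)\,\nu\|\nabla S\|_{q,I}+CN(t_0).
\end{align*}
The left side is finite, because $\nabla S\in L^2(I;L^q)$ and $q\ge2$. Choosing $\eta$ small, we obtain $\|\nabla S\|_{q,I}\lesssim N(t_0)$.

The same bound follows for $\|\nabla\Omega\|_{q,I}$, and for $\|\nabla R_I\|_q$ because $|\nabla R_I|\le\|\nabla S\|_I$. It holds for $\|\nabla\sqrt\Theta(t_1)\|_q$ by~\eqref{mono1}, and for $\|\Omega(t_1)\|_q$ by Lemma~\ref{lem:linear}(i) applied to~\eqref{heat}. The flow preserves area and is $2$-bi-Lipschitz on $I$, so these bounds transfer to the Eulerian variables.
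\qed

\proofof{Proposition~\ref{pr:cont}}
Suppose that an interval $I$ and a number $\delta$ satisfy the hypotheses of Lemmas~\ref{lem:log} and~\ref{lem:step}. By Morrey's inequality, for $\eps=2^{-J}\le\sqrt\delta$,
\[
R_I(a)\le\Big(\fint_{B(a,\eps/8)}R_I^2\Big)^{1/2}+C\eps^{1-2/q}N(t_0).
\]
Take the largest such $\eps$ for which $\eps^{1-2/q}N(t_0)\le1$. Lemma~\ref{lem:log} then gives
\begin{equation}\label{key}
\sup_aR_I(a)^2\lesssim\Lambda(t_1)\,\log\frac{2N(t_0)}{\delta} .
\end{equation}

Let $\rho\in(0,\frac12]$, to be chosen. For $k\ge2$, set
\[
\delta_k=\frac{\rho}{k\log k},\qquad T_2=0,\qquad T_{k+1}=T_k+\delta_k .
\]
We prove by induction on $k$ that
\begin{equation}\label{ind}
\sup_aR_{(T_k,t)}(a)^2\le\frac{\eta^2}{\delta_k}\qquad\text{whenever } T_k<t\le T_{k+1} \text{ and } t<\Ts .
\end{equation}
Assume this for all smaller indices, and let $t$ be a time at which the inequality in~\eqref{ind} holds. Lemma~\ref{lem:step} gives $N(T_k)\le C_0^kN(0)$. The temperature equation gives
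\[
\|\theta(t)\|_\infty\lesssim1+\sum_{l=2}^k\delta_l^{-1}\lesssim k^3/\rho .
\]
Since $\delta_k$ decreases, the window $(T_k-\delta_k,t)\cap(0,\infty)$ meets at most two of the intervals. The integral of $|s|$ over this window, along any path, is at most $2\eta\le1$. So~\eqref{key} applies with $I=(T_k,t)$ and $\delta=\delta_k$, and gives
\[
\sup_aR_{(T_k,t)}(a)^2\lesssim\log\frac k\rho\cdot\Big(k+\log\frac1\rho\Big)\lesssim k\log k\,(\log\rho)^2=\frac{\rho(\log\rho)^2}{\delta_k} .
\]
The implied constants do not depend on $k$ or $\rho$. We fix $\rho$ so small that this bound is at most $\eta^2/(2\delta_k)$. The left side of~\eqref{ind} is continuous in $t$ and vanishes at $t=T_k$. It therefore never reaches $\eta^2/\delta_k$, and~\eqref{ind} is proved.

Since $\sum\delta_k=\infty$, finitely many of the intervals cover $[0,\Ts)$. By~\eqref{ind} and Lemma~\ref{lem:step}, both $\|\theta(t)\|_\infty$ and $N(t)$ are bounded on $[0,\Ts)$, and $\nabla\omega\in L^2((0,\Ts)\times\T^2)$. This contradicts~\eqref{crit}.
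\qed

\subsubsection{Proof of the main theorem~\ref{th:main}}

Under~\eqref{A2}, the supremum in Proposition~\ref{pr:cont} is at most $\kappa(\ths,\infty)<1$. Hence $\Ts=\infty$. Uniqueness is given by Proposition~\ref{pr:uniq}. If the data are smooth, Proposition~\ref{pr:loc} shows that the solution is continuous in time with values in every $H^n$. The equations then give all time derivatives.
\qed

\section{Which viscosity laws are covered?}\label{sec:laws}

\subsection{The Andrade and Vogel--Fulcher--Tammann laws}

\begin{lemma}\label{lem:kappa}
If $\theta^2|\mu'(\theta)|/\mu(\theta)\le E$ on $[\theta_1,\theta_2)$, then
\[
\kappa(\theta_1,\theta_2)^{1/2}\le\frac E\pi\,\min\Big\{\frac1{\theta_1},\ \frac2{\theta_1}-\frac2{\theta_2}\Big\}.
\]
\end{lemma}

\proofof{Lemma~\ref{lem:kappa}}
By monotone convergence we may assume $\theta_2<\infty$. Put $b_l=1/\theta_l$ and $u(b)=b\,y(1/b)$ on $[b_2,b_1]$. Extend $u$ linearly to $[0,b_2]$, with $u(0)=0$. Then $u(b_1)=0$, and a change of variables gives
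\begin{gather*}
\int_{\theta_1}^{\theta_2}\theta^{-4}y^2\,d\theta=\int_{b_2}^{b_1}u^2\,db,\\
\int_{\theta_1}^{\theta_2}(y')^2\,d\theta=\int_{b_2}^{b_1}(u')^2\,db+\frac{u(b_2)^2}{b_2}=\int_0^{b_1}(u')^2\,db .
\end{gather*}
Apply the Poincar\'e inequality on $(0,b_1)$, where $u$ vanishes at both ends, and on $(b_2,b_1)$, where it vanishes at one end.
\qed

\begin{example}\label{ex:andrade}
The law~\eqref{andrade} satisfies~\eqref{A1}, and it satisfies~\eqref{A2} when $E<\pi\ths$. Taking $\ths=\min\theta_0$ proves Theorem~\ref{th:intro}. By a shift of the temperature, the Vogel--Fulcher--Tammann law $\mu=\mu_\infty\exp\big(E/(\theta-\theta_g)\big)$ is covered when $E<\pi(\ths-\theta_g)$.
\end{example}

\subsection{Laws with arbitrarily large contrast}

The classical Hardy inequality $\int_0^\infty y^2\theta^{-2}\,d\theta\le4\int_0^\infty(y')^2\,d\theta$ shows that~\eqref{A2} holds whenever
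\[
\sup_{\theta\ge\ths}\frac{\theta|\mu'(\theta)|}{\mu(\theta)}<\frac12 .
\]

\begin{example}
Let $\mu(\theta)=\mu_\infty(1+\Gamma/\theta)^m$ with $\Gamma>0$ and $0<|m|<\frac12$. Then~\eqref{A1} and~\eqref{A2} hold for every $\ths>0$, so Theorem~\ref{th:main} applies to every positive initial temperature in $H^2$. The ratio $\sup\mu/\inf\mu=(1+\Gamma/\ths)^{|m|}$ is arbitrarily large. The viscosity decreases with temperature if $m>0$ and increases if $m<0$.
\end{example}

\subsection{Laws outside the Hardy range}

Without~\eqref{A2} we do not prove global existence, but we can say what a singularity requires.

\begin{proposition}\label{pr:jump}
Let $\mu$ be nonconstant and satisfy~\eqref{A1}, and set $E=\sup\theta^2|\mu'|/\mu$. If $\Ts<\infty$, then for every $\bar t<\Ts$
\[
\sup_\gamma\Big(\frac1{\theta_\gamma(\bar t)}-\frac1{\theta_\gamma(\Ts)}\Big)\ge\frac{\pi}{2E} .
\]
In particular, $1/\theta_\gamma(\Ts)$ is a discontinuous function of the initial position $\gamma(0)$.
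\end{proposition}

\proofof{Proposition~\ref{pr:jump}}
The inequality follows from Proposition~\ref{pr:cont} and Lemma~\ref{lem:kappa}. The functions $1/\theta_\gamma(t)$ are continuous in $\gamma(0)$ and nonincreasing in $t$. If their limit were continuous, Dini's theorem would make the convergence uniform, which contradicts the inequality.
\qed

For Andrade's law with arbitrary $E$, this has a simple meaning. A singularity requires that, in every time interval $(\bar t,\Ts)$, the viscosity of some particle falls by a factor of at least $e^{\pi/2}$, up to an arbitrarily small error.

\section{Conclusion: what remains open?}\label{sec:conclusion}

Viscous heating adds a quadratic source to the temperature equation, and it might be expected to make regularity harder. For the laws considered here it supplies the two properties on which the proof rests: a bound on the extra stress along particle paths, and the monotonicity of the stress in the strain history. Three questions are not settled by this argument.

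\begin{itemize}
\item We do not know whether~\eqref{A2} is necessary. It is used only through~\eqref{kbar}, in Lemma~\ref{lem:mono}. It excludes, for instance, water at room temperature, for which $E/\ths$ is about $6$. For such liquids we obtain only Proposition~\ref{pr:jump}.
\item Laws that do not saturate, such as pure powers, are not covered. The rate $|\mu-\mu_\infty|\lesssim1/\theta$ of Andrade's law is what produces the barely divergent series $\sum(k\log k)^{-1}$. We have not treated solid walls either.
\item Without heating, both properties are lost. Our results therefore do not answer Lions' question for a purely transported viscosity.
\end{itemize}

\section*{Appendix - Notations and standard tools}

\paragraph{Notations.}
We write $x\lesssim y$ when $x\le Cy$, with the dependence of $C$ specified in each subsection. The norm of $L^m(\T^2)$ is $\|\cdot\|_m$. Tensors carry the Euclidean norm, and $\fint$ denotes an average. A particle path is a solution of $\dot\gamma=v(t,\gamma)$, lifted to $\R^2$. The operator $\mathbb P$ is the Leray projector. In complex notation, $\Delta=4\partial\db$, and the curl of a vector field $u=u_1+iu_2$ is $2\,\Im\partial u$.

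\paragraph{The Stokes kernel.}
On $\R^2$, $e^{\nu t\Delta}\mathbb P$ is the convolution with the Oseen tensor $\mathcal O$, which satisfies
\[
|\partial_t^l\nabla^m\mathcal O(t,x)|\lesssim(|x|+\sqrt t)^{-2-m-2l},\qquad t>0 .
\]
For $m\ge1$, the kernel $\nabla^m\mathcal O(t,\cdot)$ is integrable with zero mean, and it represents $\nabla^me^{\nu t\Delta}\mathbb P$ on periodic functions as well. This gives the smoothing bounds used in Lemma~\ref{lem:conv}. The map $F\mapsto\nabla\mathcal S_\nu F$ is bounded on $L^m_{t,x}$ for $1<m<\infty$. See~\cite[Chapters~7 and~11]{Lem}.

\paragraph{Mikhlin's theorem in Hilbert spaces.}
Let $H_1$ and $H_2$ be Hilbert spaces, and let $M:\R^2\setminus\{0\}\to\mathcal L(H_1,H_2)$ satisfy $\|\partial_\xi^\alpha M(\xi)\|\le C|\xi|^{-|\alpha|}$ for $|\alpha|\le2$. Then $M$ is a Fourier multiplier from $L^q(\R^2;H_1)$ to $L^q(\R^2;H_2)$ for $1<q<\infty$, with norm controlled by $C$ and $q$~\cite[Theorem~6.1.6]{BL}. By transference~\cite[Section~5.7]{HNVW}, the same holds on $\T^2$ for functions with zero mean.

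\end{document}
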